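# Renormalized gauge fields in AdS$_D$ and their flat limit in even and odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize the action and the presymplectic potential of Maxwell and $p$-form fields on AdS$_D$ in Bondi coordinates, with counterterms in closed form for every $D$, and we determine their flat limit. In even dimensions the limit is the radiative phase space at null infinity, with finite charges. In odd dimensions the radiative data are a time derivative of half-integer order of the AdS source. The symplectic form still converges, and the holographic anomaly tends to $-1/\pi$ times the number of radiated quanta. The angle-dependent charges, however, diverge with the AdS radius in every local scheme. We identify the nonlocal corner term that makes them converge.

## 1 Introduction

Soft theorems in dimension $D>4$ are tied to angle-dependent gauge transformations [2] whose charges, like the on-shell action, diverge at large radius. The divergences can be subtracted from the action [3] or from the presymplectic potential [4, 5]. Renormalization is best understood in AdS, so one would like to obtain the phase space at null infinity by sending the AdS radius $\ell$ to infinity.

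Campoleoni, Delfante, Francia and Heissenberg [1] pursued this program for Maxwell fields. They determined the counterterms recursively for all $D$ in Poincaré coordinates. In Bondi coordinates they treated $D=5,6$. They found charges whose expression does not contain $\ell$ explicitly, and concluded that these have a smooth flat limit in any dimension.

Since then, finite actions have been constructed directly at null infinity [6], and a general theory of renormalized presymplectic structures has been developed [7]. The closest work to ours is that of Bekaert, Campoleoni, Pekar and Raj [8]. They obtain the Minkowski solution space from the AdS one for any spin, in even dimensions and planar Bondi coordinates, and show that radiation originates from the source. The limit of the symplectic structure was studied for four-dimensional gravity in [9], and limits of scalar actions and correlators in [10].

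Here we determine the flat limit of the renormalized action, potential and charges in both parities of $D$. For a $p$-form with $N=D-2p-2\geq1$, which includes Maxwell fields in all $D\geq5$, we obtain the following results.

1. Gauge-invariant counterterms in Bondi coordinates are given for all $D$ by (2.9) and (2.12).
2. For even $D$, the renormalized potential is a polynomial in $\ell^{-2}$, once a local corner term is added and the source is rescaled. Its limit (3.6) contains the Ashtekar–Streubel term [11], which was discarded in [1]. The soft operator of [2] appears in a flux law (3.7) that is exact in $\ell$.
3. For odd $D$, every outgoing Minkowski wave packet is a limit of exact AdS solutions. The renormalized potential and action converge, see (3.13), and the anomaly tends to $-1/\pi$ times the particle number, see (3.14).
4. For odd $D$ and $p\geq1$, the charges of radiating solutions grow at least as $\ell^N$ in every local scheme, see (3.17). The smooth limit proposed in [1] therefore fails for these solutions. A corner term containing $\log(-\partial_u)$ restores it.

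Several of our tools are known. Master fields and their hypergeometric solutions appear in [12], Riccati equations in holography in [13], and explicit boundary expansions of forms in [14]. Equation (3.4) is the spherical version of the mirror relation of [8]. The Coulombic solutions (3.10) are adapted to the de Sitter slicing used in [15].

Section 2 contains the renormalization and section 3 the flat limit. Section 4 extends the even-dimensional limit to Yang–Mills theory, and the radiative limit in both parities to any spin. The appendix derives the properties of the exact modes.

## 2 $p$-form fields in Bondi coordinates

### 2.1 Solution space

With $z=1/r$, the AdS metric is

$$
ds^2=\frac{-h\,du^2+2\,du\,dz+\gamma_{ij}dx^idx^j}{z^2},\qquad h=z^2+\ell^{-2},\tag{2.1}
$$

where $\gamma$ is the metric of the unit $(D-2)$-sphere. We set

$$
N=D-2p-2\geq1,\qquad \nu=\tfrac12(N+1),
$$

so that $\nu$ is an integer precisely when $D$ is odd. A prime denotes $\partial_z$. On the sphere, $(\cdot,\cdot)$ is the $L^2$ product of forms, $\mathrm d^\dagger$ is the adjoint of the exterior derivative $\mathrm d$, and $\Delta\geq0$ is the Hodge Laplacian.

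In radial gauge the potential is $A+du\wedge A_u$, where $A$ and $A_u$ are forms on the sphere. Define the gauge-invariant quantities

$$
B=\mathrm dA,\quad F_u=\partial_uA-\mathrm dA_u,\quad E=-z^{-N}A_u',\quad \Pi=z^{-N}(F_u+hA').\tag{2.2}
$$

For Maxwell fields, $E=-r^{D-2}\mathcal F_{ur}$. The canonically normalized action is

$$
S=\tfrac12\int du\,dz\,z^{-N}\big[(A_u',A_u')-2(F_u,A')-h(A',A')-(B,B)\big].
$$

The field equations, including those of the components set to zero, are

$$
E'=-z^{-N}\mathrm d^\dagger A',\quad \Pi'=z^{-N}(\mathrm d^\dagger B-\partial_uA'),\quad \partial_uE=\mathrm d^\dagger\Pi,\quad \mathrm d^\dagger E=0.\tag{2.3}
$$

A cutoff surface at constant $z$ contributes $\int du\,\Theta$ to $\delta S$, with

$$
\Theta=(E,\delta A_u)+(\Pi,\delta A).\tag{2.4}
$$

As in [1], we take $A$ and $A_u$ to be finite at $z=0$, with expansions in $z^m$ and $z^m\log z$ that can be differentiated term by term. A superscript $(m)$ denotes the coefficient of $z^m$. For $0\leq m<N$, the equations give

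$$
\begin{aligned}
\ell^{-2}(m+1)(N-m)A^{(m+1)}&=(2m-N)\partial_uA^{(m)}+(N-m)\,\mathrm dA_u^{(m)}\\
&\quad+\big[(m-1)(m-N)-\mathrm d^\dagger\mathrm d\big]A^{(m-1)},\\
(m+1)(m-N)A_u^{(m+1)}&=m\,\mathrm d^\dagger A^{(m)}.
\end{aligned}\tag{2.5}
$$

All orders up to $z^N$ are thus local in the source $(A^{(0)},A_u^{(0)})$. The remaining data are $A^{(N+1)}$ and $E^{(0)}$, subject to the last two equations in (2.3) at order $z^0$.

Split $A=A^T+A^L$ into coclosed and exact parts, and let $\nabla=\partial_u+h\partial_z$. From (2.2) and (2.3),

$$
\begin{aligned}
\nabla A^T&=z^N\Pi^T, & \nabla\Pi^T&=z^{-N}(\partial_u^2+h\Delta)A^T,\\
\nabla E&=z^{-N}\mathrm d^\dagger F_u, & \nabla\,\mathrm d^\dagger F_u&=z^N(\partial_u^2+h\Delta)E.
\end{aligned}\tag{2.6}
$$

Both lines reduce to the master equation

$$
z^{2\mu-1}\nabla\big(z^{1-2\mu}\nabla\psi\big)=\big[\partial_u^2+h\big(\sigma^2-(\mu-1)^2\big)\big]\psi.\tag{2.7}
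$$

The substitution $\psi\to z^{-2\mu}\psi$ reverses the sign of $\mu$ at fixed $\sigma$. We can therefore use the master fields

$$
A^T:\ \ \mu=\nu,\ \ \sigma_T^2=\Delta+(\nu-1)^2;\qquad z^{N-1}E:\ \ \mu=\nu-1,\ \ \sigma_L^2=\Delta+\nu^2 .
$$

At fixed static time $t=u-\ell\arctan\ell z$ one has $\nabla=h\partial_z$. Equation (2.7) is then even in $z$, with exponents $0$ and $2\mu$. Logarithms therefore occur only for odd $D$.

### 2.2 Holographic renormalization

Let $\Omega=i\ell\partial_u$, and treat $\nu$ for the moment as generic. Appendix A.1 shows that, at fixed $t$, the source branch of (2.7) is generated by

$$
U_{\mu,\sigma}=(1+\ell^2z^2)^{\Omega/2}\,{}_2F_1(a,b;1-\mu;-\ell^2z^2),\qquad a,b=\tfrac12(\Omega+1-\mu\mp\sigma).\tag{2.8}
$$

On this branch $\Pi^T=z^{-N}XA^T$ and $E=z^{-N}Y\mathrm d^\dagger F_u$, where

$$
\begin{aligned}
X&=h\,\partial_z\log U_{\nu,\sigma_T}=\sum_{k\geq1}X_kz^{2k-1},\\
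Y&=\frac{z}{h\,\big(1-N+z\partial_z\log U_{\nu-1,\sigma_L}\big)}=\sum_{k\geq1}Y_kz^{2k-1}.
\end{aligned}\tag{2.9}
$$

By (2.6), these series obey

$$
hz^N(z^{-N}X)'+X^2=\partial_u^2+h\Delta,\qquad hz^N(z^{-N}Y)'+(\partial_u^2+h\Delta)Y^2=1.\tag{2.10}
$$

At order $z^{2k-2}$, equations (2.10) express $(k-\nu)X_k$ and $(k-\nu)Y_k$ through lower coefficients. The odd series solutions are therefore unique. Moreover, $\ell^{2-2k}X_k$ and $\ell^{-2k}Y_k$ are polynomials in $\Omega^2$ and $\Delta$, of degrees $k$ and $k-1$. Their only poles are at $\nu=1,\dots,k$, and the last one is simple.

We truncate the series to

$$
\hat X=\sum_{k<\nu}X_kz^{2k-1}+X_{\log}\,z^N\log\frac z{z_0},\tag{2.11}
$$

and likewise for $\hat Y$. The last term is present only for odd $D$. Its coefficient is the limit of $2(k-\nu)X_k$ as $\nu$ approaches its integer value $k$, given in factorized form in (A.7). The scale $z_0$ is arbitrary.

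At $\Delta=0$, the series $\partial_u^2Y$ solves the first of (2.10), so it equals $X$. Hence

$$
\hat Z=(\hat X-\partial_u^2\hat Y)/\Delta
$$

is also a polynomial in $\partial_u^2$ and $\Delta$. This allows us to combine the two Hodge sectors without projectors:

$$
L_{\rm ct}=\tfrac12z^{-N}\big[(F_u,\hat YF_u)-(B,\hat ZB)\big].\tag{2.12}
$$

This counterterm is local, gauge invariant and free of radial derivatives.

Let us show that it cancels all divergences. Integrating by parts in $u$ gives

$$
\Theta+\delta L_{\rm ct}-\partial_u\vartheta=(P^u,\delta A_u)+(P,\delta A),\tag{2.13}
$$

where $\vartheta$ is a local corner term and

$$
P^u=E-z^{-N}\hat Y\mathrm d^\dagger F_u,\qquad P=\Pi-z^{-N}\big(\hat Y\partial_uF_u+\hat Z\mathrm d^\dagger B\big).
$$

In particular, $P^T=\Pi^T-z^{-N}\hat XA^T$ and $\mathrm d^\dagger P=\partial_uP^u$. The truncated series solve (2.10) up to $O(z^N)$. For any asymptotic solution, (2.6) then implies

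$$
\nabla P^T+\hat XP^T=O(1),\qquad \nabla P^u+(\partial_u^2+h\Delta)\hat YP^u=O(1).
$$

Suppose that $P^T$ or $P^u$ began with a divergent term $z^{-j}\log^kz$. The part $\ell^{-2}\partial_z$ of $\nabla$ would produce an unbounded term more singular than all others in its equation, which is impossible. Thus $P^T$ and $P^u$ are finite, and so is $P^L$, since $\mathrm d^\dagger P=\partial_uP^u$.

Calling the boundary values $J^u$ and $J$, we obtain

$$
\Theta_{\rm hol}=(J^u,\delta A_u^{(0)})+(J,\delta A^{(0)}),\qquad \partial_uJ^u=\mathrm d^\dagger J.\tag{2.14}
$$

A gauge variation with parameter $\lambda$ gives $\partial_u(\lambda,J^u)$, so the holographic charge is $(\lambda,J^u)$. Since the action is quadratic, the contribution $S_{\rm ren}$ of the conformal boundary to its on-shell value is $\frac12\int du\,\Theta_{\rm hol}$, with the variations replaced by the fields.

As an example, set $\mathcal D=\ell^2\partial_u^2+\Delta$. The first coefficients are

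$$
Y_1=-\frac{\ell^2}{N-1},\quad Z_1=-\frac1{N-1},\quad Y_2=\frac{\ell^4\,[\mathcal D+(N-1)^2]}{(N-1)^2(N-3)},\quad Z_2=\frac{\ell^2\,\mathcal D}{(N-1)^2(N-3)}.
$$

The first pair reproduces the $D=5,6$ counterterms of [1]. For Maxwell fields in $D=8$ we find

$$
L_{\rm ct}=\frac{r^3}6\big[(B,B)-\ell^2(F_u,F_u)\big]-\frac{\ell^2r}{18}\big[(B,\mathcal DB)-\ell^2(F_u,(\mathcal D+9)F_u)\big].
$$

### 2.3 Symplectic renormalization

The prescription of [5, 1] retains the coefficient of $z^0$ in (2.4) at fixed $u$. The resulting potential and charge are

$$
\Theta_B=\sum_{m=0}^N\Big[(E^{(-m)},\delta A_u^{(m)})+(\Pi^{(-m)},\delta A^{(m)})\Big],\qquad Q_B=(\lambda,E^{(0)}).\tag{2.15}
$$

For $p=1$, $Q_B$ is the charge of [1]. The $z^0$ term of (2.13) relates the two schemes:

$$
\Theta_B=\Theta_{\rm hol}-\delta L_{\rm ct}^{(0)}+\partial_u\vartheta^{(0)}.\tag{2.16}
$$

By (2.5), both corrections are local in the source.

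For even $D$ the difference is a pure corner term. Indeed, at fixed $t$ the fields $F_u$ and $B$ are even in $z$ through order $z^N$, while $z^{-N}\hat Y$ and $z^{-N}\hat Z$ are odd. Hence $L_{\rm ct}$ has no finite term at fixed $t$. Re-expanding it at fixed $u$ only generates total time derivatives.

For Maxwell fields in $D=6$, for instance, $J^u=E^{(0)}-\ell^4\partial_u\mathrm d^\dagger F_u^{(0)}$ and

$$
\Theta_B=(E^{(0)},\delta A_u^{(0)})+(\Pi^{(0)},\delta A^{(0)})+\ell^2(\mathrm d^\dagger B^{(0)},\delta F_u^{(0)})+\ell^4(\partial_uF_u^{(0)},\delta F_u^{(0)}).
$$

The last term is removed in section 4.3.1 of [1] as a total variation. However, its antisymmetrized variation is nonzero, even after integration over $u$. As we now show, it becomes the radiative potential at null infinity.

## 3 Flat limit

Any source can be written as

$$
A_u^{(0)}=\partial_u\varphi,\qquad A^{(0)}=\mathrm d\varphi+\ell^{-N}c .\tag{3.1}
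$$

We hold $c$ and $\varphi$ fixed as $\ell\to\infty$. The Minkowski field will be $A=\mathrm d\varphi+r^{-N/2}C+\dots$, with

$$
C=\mathcal I\,c,\qquad \mathcal I=\frac{\sqrt\pi}{\Gamma(\nu)}\Big(-\frac{\partial_u}2\Big)^{N/2}.\tag{3.2}
$$

Functions of $-\partial_u$ act on $e^{-i\omega u}$ through their principal value at $i\omega$. For even $D$, the relation between source and radiation was found in planar coordinates in [8].

### 3.1 Even dimensions

Let $\mu=n+\frac12$, with $n$ a nonnegative integer. Equation (2.7) is equivalent to

$$
\eta_{m+1}\psi^{(m+1)}+2(m-n)\partial_u\psi^{(m)}+\beta_m\psi^{(m-1)}=0,\tag{3.3}
$$

where $\eta_m=\ell^{-2}m(m-2\mu)$ and $\beta_m=(m-\mu)^2-\sigma^2$. Both coefficients are invariant under $m\to2n+1-m$. It follows that, for $0\leq j\leq n$,

$$
\psi^{(n+j)}=\rho_j\,\psi^{(n-j)},\qquad \rho_j=\prod_{i=1}^j\Big(-\frac{\beta_{n+i}}{\eta_{n+i}}\Big)=\prod_{i=1}^j\frac{\ell^2\big[(i-\frac12)^2-\sigma^2\big]}{(n+i)(n+1-i)}.\tag{3.4}
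$$

Indeed, this expression solves (3.3) at $m=n$, and it turns the equation at $m=n+j$ into $-\rho_j$ times the equation at $m=n-j$. These equations determine $\psi^{(n+1)},\dots,\psi^{(2n)}$ uniquely.

Each step of (3.3) produces at most one factor of $\ell^2$. Together with (3.4), this shows that $\psi^{(m)}$, expressed through $\psi^{(0)}$, has degree at most $\min(m,n)$ in $\ell^2$ for all $m\leq2n$.

Set $\alpha=N/2$ and first take $\varphi=0$. For $A^T$ we have $n=\alpha$ and $\psi^{(0)}=\ell^{-2n}c^T$. For $z^{N-1}E$ we have $n=\alpha-1$, and (2.6) gives $\psi^{(0)}=-\ell^{-2n}\partial_u\mathrm d^\dagger c/(N-1)$. The other components follow from

$$
\begin{gathered}
m\,\mathrm d^\dagger A^{(m)}=(N-m)E^{(m-N)},\qquad m\,A_u^{(m)}=-E^{(m-N-1)},\\
\Pi^{(m-N)}=\partial_uA^{(m)}-\mathrm dA_u^{(m)}+(m-1)A^{(m-1)}+\ell^{-2}(m+1)A^{(m+1)}.
\end{gathered}\tag{3.5}
$$

Hold fixed also $A^{(N+1)}$ and the value of $E^{(0)}$ on one cut. Every coefficient entering (2.15) is then a polynomial in $\ell^{-2}$.

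In the limit, $A^{(m)}$, $\Pi^{(m-N)}$ and $E^{(m-N)}$ vanish for $m<\alpha$, and $A_u^{(m)}$ vanishes for $m\leq\alpha$. The highest power of $\ell$ in (2.5) gives

$$
A^{(\alpha)}\to\prod_{m=0}^{\alpha-1}\frac{N-2m}{(m+1)(N-m)}\,(-\partial_u)^\alpha c=C,\qquad \Pi^{(-\alpha)}\to\partial_uC,
$$

with $C$ as in (3.2). Only $(\Pi^{(-\alpha)},\delta A^{(\alpha)})$ survives in (2.15). Restoring $\varphi$ and using $\partial_uE=\mathrm d^\dagger\Pi$, we conclude that

$$
\Theta_B=(\partial_uC,\delta C)+\partial_u(E^{(0)},\delta\varphi)+O(\ell^{-2}).\tag{3.6}
$$

This holds at each $u$, without falloff conditions in time. Replacing the variations by the fields gives the limit of the on-shell action, with the corner term of (2.16) included. For $p=1$, both limits agree with the Minkowski results (37) and (42) of [6].

The flux of the charge can be computed exactly. By (3.5),

$$
\mathrm d^\dagger\Pi^{(0)}=\frac{\Delta+N}{N}E^{(-1)}+\frac{N+1}{\ell^2}\,\mathrm d^\dagger A^{(N+1)}.
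$$

The coefficient $E^{(-1)}$ is given by (3.4) with $j=n=\alpha-1$ and $\sigma=\sigma_L$. Therefore

$$
\partial_uE^{(0)}=\frac{(-1)^\alpha}{N!}\prod_{j=1}^{\alpha}\big[\Delta+j(N+1-j)\big]\,\partial_u\mathrm d^\dagger c+\frac{N+1}{\ell^2}\,\mathrm d^\dagger A^{(N+1)}.\tag{3.7}
$$

Hence $Q_B$ has a finite limit. For $p=1$, the product is the operator in the soft charge of [2]. The limiting change of the charge between two cuts is thus fixed by the change of the rescaled AdS source.

### 3.2 Odd dimensions

For odd $D$, Minkowski radiation involves half-integer powers of $z$, which never occur in the AdS expansion. The limit cannot be taken order by order, so we use exact solutions in the region $r>0$.

We consider *wave packets*: $c$ contains finitely many harmonics, and its Fourier transform $\hat c(\omega)$ is smooth, with compact support away from $\omega=0$. The operator $\mathcal I$ maps this class bijectively onto itself. The corresponding $C$ are dense in the one-particle Hilbert space, although zero-frequency data are excluded. Mode formulas are written for $\omega>0$, so that $\Omega=\omega\ell$, and are extended by complex conjugation.

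**Solution space.** Appendix A constructs a solution $e^{-i\omega u}\psi_{\mu,\sigma}(z)$ of (2.7) such that

$$
\frac{\psi_{\mu,\sigma}}{\sqrt\pi\,(i\omega\ell^2/2)^{\mu-1/2}}\ \longrightarrow\ \chi_{\mu,\sigma}=z^{\mu-\frac12}\sqrt{\frac{2\xi}\pi}\,e^\xi K_\sigma(\xi),\qquad \xi=-i\omega r.\tag{3.8}
$$

The convergence is uniform, with radial derivatives, for $r$ and $\omega$ in compact subsets of $(0,\infty)$. The limit is the outgoing Minkowski mode, $\chi_{\mu,\sigma}=z^{\mu-1/2}(1+O(z))$. We choose

$$
\hat A^T=\frac{\ell^{-N}}{\Gamma(\nu)}\,\psi_{\nu,\sigma_T}\,\hat c^{\,T},\qquad \hat E=\frac{i\omega\,\ell^{2-N}}{2\,\Gamma(\nu)}\,z^{1-N}\psi_{\nu-1,\sigma_L}\,\mathrm d^\dagger\hat c .\tag{3.9}
$$

By (A.2) and (2.6), these match the source (3.1). Integrating $A_u'=-z^NE$ and $\mathrm d^\dagger A'=-z^NE'$ from $z=0$ completes them to a solution of (2.3). From (3.8),

$$
\hat A^T\to\chi_{\nu,\sigma_T}\hat C^T,\qquad \hat E\to z^{1-N}\chi_{\nu-1,\sigma_L}\mathrm d^\dagger\hat C,
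$$

with $C=\mathcal Ic$. The field strength therefore converges to that of the outgoing Minkowski wave with radiative data $C$. This establishes (3.2) for both parities of $D$.

Coulombic fields can be added exactly. The function $\tau=\cos(u/\ell)+\ell z\sin(u/\ell)$ obeys

$$
\nabla\tau=z\tau,\qquad \partial_u^2\tau=-\tau/\ell^2,\qquad (\partial_u\tau)^2=h-\tau^2/\ell^2.
$$

For $E=E(\tau)$, equations (2.6) reduce to $(\tau^2-1)E_{\tau\tau}+(N+2)\tau E_\tau=\Delta E$. A coclosed $(p-1)$-eigenform $q$ has $\Delta=L(L+N+1)$, with integer $L\geq0$. We obtain the polynomial solution

$$
E={}_2F_1\Big(-L,\,L+N+1;\,\tfrac N2+1;\,\tfrac{1-\tau}2\Big)\,q.\tag{3.10}
$$

It has vanishing source. Since $\tau\to1+u/r$, it converges to a Minkowski field with charge aspect $q$, and $J^u\to q$.

**Action and presymplectic potential.** On (3.9), the current takes the form

$$
J^T=\mathcal K_TA^{(0)T},\qquad J^u=\mathcal K_L\,\mathrm d^\dagger F_u^{(0)}.
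$$

For $\varphi=0$, conservation gives $J^L=-\omega^2\mathcal K_LA^{(0)L}$. The kernels are computed exactly in (A.8). At large $\ell$ they depend on $z_0$ through

$$
u_*=\tfrac12e^{\kappa/2}\,\ell^2z_0,\tag{3.11}
$$

where $\kappa$ is a number depending only on $N$. We hold the time scale $u_*$ fixed. Appendix A.3 then gives

$$
\lim_{\ell\to\infty}\ell^{-2N}\mathcal K_T=-\omega^2\lim_{\ell\to\infty}\ell^{-2N}\mathcal K_L=-\frac{2\omega}\pi\,|\mathcal I|^2\log(i\omega u_*),\tag{3.12}
$$

uniformly on the support of the packet. Inserting this in (2.14) with $\varphi=0$, and using $\log(i\omega u_*)=\log(\omega u_*)+i\pi/2$, we find

$$
\begin{gathered}
\int du\,\Theta_{\rm hol}\ \to\ \int du\,(\partial_uC,\delta C)+\delta S_\infty,\\
S_{\rm ren}\ \to\ S_\infty=-\frac1\pi\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,|\omega|\log(|\omega|u_*)\,\|\hat C\|^2.
\end{gathered}\tag{3.13}
$$

The symplectic form thus converges to the Ashtekar–Streubel form.

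The kernels are affine in $\log z_0$, so we may differentiate the limit with respect to it. The holographic anomaly becomes

$$
z_0\frac{\partial S_{\rm ren}}{\partial z_0}\ \to\ -\frac{\mathcal N}\pi,\qquad \mathcal N=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,|\omega|\,\|\hat C\|^2.\tag{3.14}
$$

The radiated energy is the same integral with $\omega^2$ in place of $|\omega|$. Hence $\mathcal N$ is the number of radiated quanta, with $\hbar=1$. The factor $-1/\pi$ is independent of $D$ and $p$.

**Charges.** By (3.12), $J^u$ grows as $\ell^N$. We now show that no local improvement removes this growth.

Let $p\geq1$, and let $\lambda$ be a time-independent coexact eigenform. Consider solutions with $A\propto\mathrm d\lambda$, $A_u\propto\lambda$ and $A_u^{(0)}=0$. Every coefficient of their asymptotic expansion is a finite combination of time derivatives of

$$
e=(\lambda,J^u),\qquad g=(\mathrm d\lambda,A^{(0)}).
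$$

A linear, local charge with time-independent coefficients therefore has the form

$$
Q=w_\ell(\partial_u)\,e+\tilde w_\ell(\partial_u)\,g,\qquad w_\ell(0)=1.\tag{3.15}
$$

Here *local* means that $w_\ell$ and $\tilde w_\ell$ are polynomials whose degrees are bounded independently of $\ell$. Their coefficients may depend on $\ell$ arbitrarily. The normalization assigns the usual charge to static solutions without source. The class (3.15) includes $Q_B$, every choice of $z_0$, and all finite local boundary and corner terms quadratic in the source. In particular, we may again hold $u_*$ fixed.

Take any family of AdS solutions in this sector, with frequencies in a fixed compact set not containing zero. Assume that $\hat E$ and $\hat E'$ at one radius converge, uniformly in $\omega$, to those of a nonzero outgoing Minkowski wave packet.

Each mode is a combination of (3.9) and its complex conjugate under $t\to-t$. The second mode has the conjugate kernel and, up to a constant phase, tends to the ingoing Minkowski mode. The two limits are linearly independent, so the amplitude of the first mode tends to $\hat c$ and that of the second to zero. By (3.12),

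$$
\ell^N\hat g\to\hat g_\infty=(\mathrm d\lambda,\hat c),\qquad \ell^{-N}\hat e\to-\frac{2i}\pi|\mathcal I|^2\log(i\omega u_*)\,\hat g_\infty .\tag{3.16}
$$

Let $M_\ell\geq1$ be the largest modulus among the coefficients of $w_\ell$ and $\ell^{-2N}\tilde w_\ell$. Every sequence $\ell\to\infty$ has a subsequence along which these polynomials, divided by $M_\ell$, converge to a pair $(w,\tilde w)\neq(0,0)$. Along it, $Q/(\ell^NM_\ell)$ converges uniformly in $u$ to a function whose Fourier transform, for $\omega>0$, is

$$
\Big[-\frac{2i}\pi|\mathcal I|^2\,w(-i\omega)\log(i\omega u_*)+\tilde w(-i\omega)\Big]\hat g_\infty .
$$

Now $|\mathcal I|^2\propto\omega^N$, and the logarithm is not a rational function. The bracket is thus a nonzero analytic function and has only isolated zeros. The limit is consequently a nonzero function of $u$, which is analytic because its Fourier transform has compact support. It cannot vanish on an interval. For every interval $I$ of retarded time we conclude that

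$$
\liminf_{\ell\to\infty}\ \ell^{-N}\sup_{u\in I}|Q(u)|>0.\tag{3.17}
$$

For Maxwell fields, the charge $-\oint\lambda F_{ur}^{(D-2)}$ has the same expression in AdS and in Minkowski space, yet on these solutions its value diverges at least as $\ell^{D-4}$.

The logarithm is the only obstruction. Appendix A.3 shows that

$$
\mathcal K_L=\mathcal O+O(\ell^{N-1}),\qquad \mathcal O=Y_{\log}\log(-u_*\partial_u)+\text{a polynomial in }\partial_u^2,\Delta.\tag{3.18}
$$

Add the corner term $-\partial_u(\mathcal OF_u^{(0)},\delta A^{(0)})$ to $\Theta_{\rm hol}$. Since $F_u^{(0)}=O(\ell^{-N})$, radiation contributes only $O(\ell^{-1})$ to the new charge. On a superposition of (3.9) and (3.10),

$$
\big(\lambda,\,J^u-\mathcal O\,\mathrm d^\dagger F_u^{(0)}\big)\ \to\ (\lambda,q).\tag{3.19}
$$

This is the Minkowski charge, because the half-integer powers of the radiation field do not contribute to the $z^0$ term of $E$. The corner term leaves (3.13) unchanged, and the $\varphi$-dependent part of the potential now tends to $\partial_u(q,\delta\varphi)$.

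For Maxwell fields in $D=5$, these formulas reduce to

$$
C=\sqrt{\tfrac\pi2}\,(-\partial_u)^{1/2}c,\qquad J^u=q+\ell\,\log(-u_*\partial_u)\,\partial_u\mathrm d^\dagger c+O(\ell^{-1}),\qquad u_*=\tfrac12e^{\gamma_E}\ell^2z_0,
$$

where $\gamma_E$ is Euler's constant.

## 4 Further observations

### 4.1 Yang–Mills fields

For Yang–Mills theory in even $D\geq6$, equations (2.2)–(2.4) hold with covariant derivatives and $B=\mathrm dA+A\wedge A$. We use the symplectic renormalization (2.15).

There are again no logarithms. In static coordinates and their radial gauge, the source generates only even orders, while the resonant order $N+1$ is odd. The transformation to Bondi gauge is a regular power series.

Take first $A_u^{(0)}=0$ and $A^{(0)}=\ell^{-N}c$. The new terms on the right-hand sides of (2.5) are products of coefficients whose orders add up to at most $m$. By induction, for $1\leq m\leq N$, the coefficients $A^{(m)}$ and $A_u^{(m)}$ have degree at most $m$ and $m-1$ in $\ell^2$, as polynomials in the source.

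Terms nonlinear in the source carry at least a factor $\ell^{-2N}$. They therefore vanish in the limit, except possibly in $A^{(N)}$, where they remain finite. The argument leading to (3.6) applies unchanged. After a finite gauge transformation $g(u,x)$, which produces a general source,

$$
\Theta_B\to(\partial_uC,\delta C)+\partial_u\big(E^{(0)},\delta g\,g^{-1}\big),\tag{4.1}
$$

where $C$ and $E^{(0)}$ refer to the original frame.

At order $z^{-1}$, the Gauss law gives $N\mathrm d^\dagger A^{(N)}\to\alpha\,\gamma^{ij}[C_i,C_j]=0$. The nonlinear part of $A^{(N)}$ therefore does not affect the limiting flux. The only surviving commutator comes from $\gamma^{ij}[A_i^{(\alpha)},\Pi_j^{(-\alpha)}]$, so that

$$
\partial_uE^{(0)}\to\frac{(-1)^\alpha}{N!}\prod_{j=1}^{\alpha}\big[\Delta+j(N+1-j)\big]\partial_u\mathrm d^\dagger c-\gamma^{ij}[C_i,\partial_uC_j].\tag{4.2}
$$

The last term is the color flux carried by the radiation.

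### 4.2 Higher-spin fields

The radiative limit extends to Fronsdal fields of any spin $s\geq1$ in planar Bondi coordinates, where $h=\ell^{-2}$ and $\gamma_{ij}=\delta_{ij}$. The time $x^0=u/\ell-\ell z$ brings the metric to Poincaré form.

Consider fields tangent to the Poincaré slices, $\phi_{a_1\cdots a_s}=z^{2-2s}\psi_{a_1\cdots a_s}$, with $\psi$ transverse and traceless. Their frame components $z^{2-s}\psi$ behave as scalars of squared mass $(s-2)(D+s-3)/\ell^2$, see e.g. [16]. Up to a boundary term proportional to $z^{-N-1}\psi^2$, which we subtract, $\psi$ then has the $p=0$ action of section 2.1 with

$$
N=D+2s-6\geq1 .
$$

For transverse momentum $k$, let $\varpi=\sqrt{\Omega^2-k^2}$ and

$$
e^i=dx^i+\frac{k^i\,k\cdot dx}{\varpi(\Omega+\varpi)}-\frac{k^i}{\varpi}\,dx^0 .
$$

These covectors are orthonormal and orthogonal to the boundary momentum. For any symmetric traceless $c_{i_1\cdots i_s}$, an exact solution is

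$$
\phi=\frac{2\,\ell^{-N}}{\Gamma(\nu)}\,z^{2-2s}\Big(\frac{i\varpi\ell z}2\Big)^{\nu}K_\nu(i\varpi\ell z)\,e^{-i\Omega x^0+ik\cdot x}\,c_{i_1\cdots i_s}e^{i_1}\cdots e^{i_s}.\tag{4.3}
$$

At fixed $z$ the argument of $K_\nu$ grows as $\ell^2$, and $(\Omega-\varpi)\ell\to k^2/2\omega$. The large-argument expansion gives

$$
\phi\to z^{\frac{D-2}2-s}\,e^{-i\omega u+ik\cdot x+ik^2z/2\omega}\,C_{i_1\cdots i_s}\prod_{j=1}^s\Big(dx^{i_j}+\frac{k^{i_j}}\omega dz\Big),\qquad C=\mathcal Ic .\tag{4.4}
$$

This is a Minkowski wave with the radiative falloff and arbitrary polarization, in either parity of $D$.

The computation of appendix A.3 applies with $U={}_0F_1(1-\nu;-\varpi^2\ell^2z^2/4)$ and with $R_\nu$ replaced by $(\varpi/2)^{2\nu}$. For packets with compact support in $(\omega,k)$ away from $\omega=0$, equations (3.13) and (3.14) therefore hold for every spin in odd $D$. For even $D$, (A.6) gives (3.13) with $S_\infty=0$. These statements concern the transverse traceless sector. We have not constructed gauge-invariant counterterms or charges for $s\geq2$.

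## A Exact modes

We use the standard connection formula, Pfaff transformation and asymptotic expansions of [17].

### A.1 Hypergeometric solutions

Set $\psi=e^{-i\omega u}(1+i\ell z)^\Omega f(y)$, with $y=(i\ell z)^2$. Then $\nabla$ acts on $f$ as $z[\Omega-2(1-y)\partial_y]$, and (2.7) becomes

$$
y(1-y)f_{yy}+\big[1-\mu-(a+b+1)y\big]f_y-ab\,f=0,
$$

with $a,b$ as in (2.8). Since $e^{-i\omega u}(1+i\ell z)^\Omega=e^{-i\omega t}(1+\ell^2z^2)^{\Omega/2}$, this proves (2.8).

The outgoing mode is

$$
\psi_{\mu,\sigma}=(1+i\ell z)^\Omega\,G_\mu(a,b;y),\qquad G_\mu=\frac{\Gamma(a+\mu)\Gamma(b+\mu)}{\Gamma(a+b+\mu)}\,{}_2F_1(a,b;a+b+\mu;1-y).\tag{A.1}
$$

It is continued from $i\ell z>0$, so that $\arg y=\pi$ for $z>0$. For large $\Omega$ it is holomorphic in $\mu$ and $\sigma$ on bounded sets. For noninteger $\mu$, the connection formula gives

$$
G_\mu=\Gamma(\mu)\,{}_2F_1(a,b;1-\mu;y)+\Gamma(-\mu)\,R_\mu\,y^\mu\,{}_2F_1(a+\mu,b+\mu;1+\mu;y),\tag{A.2}
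$$

where

$$
R_\mu=\frac{\Gamma(a+\mu)\Gamma(b+\mu)}{\Gamma(a)\Gamma(b)}\sim\Big(\frac\Omega2\Big)^{2\mu}.\tag{A.3}
$$

### A.2 Flat limit

We have $b=a+\sigma$ and $1/y=\xi^2/\Omega^2$. Pfaff's transformation therefore yields

$$
\psi_{\mu,\sigma}=\frac{\Gamma(a+\mu)}{\Gamma(a+\sigma)}\Big(1+\frac\xi\Omega\Big)^{\Omega}\Big(\frac\Omega\xi\Big)^{\mu+\sigma-1}G_\sigma\Big(a,a+\mu;\frac{\xi^2}{\Omega^2}\Big).\tag{A.4}
$$

For noninteger $\sigma$, expand $G_\sigma$ by (A.2). Choose $\Omega_0>2|\xi|$ sufficiently large. For $\Omega\geq\Omega_0$, each numerator Pochhammer symbol of order $k$ is bounded by $\Omega^k\prod_{j<k}(1+j/\Omega_0)$. Both series then have summable majorants, and we can take the limit term by term:

$$
G_\sigma\to\Gamma(\sigma)\,{}_0F_1\big(1-\sigma;\tfrac{\xi^2}4\big)+\Gamma(-\sigma)\big(\tfrac\xi2\big)^{2\sigma}{}_0F_1\big(1+\sigma;\tfrac{\xi^2}4\big)=2\big(\tfrac\xi2\big)^\sigma K_\sigma(\xi).\tag{A.5}
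$$

The convergence is uniform for $\sigma$ on a small circle around an integer. By the maximum principle it also holds at the integer.

The ratio of gamma functions in (A.4) is asymptotic to $(\Omega/2)^{\mu-\sigma}$. Hence

$$
\psi_{\mu,\sigma}\sim2\,(\Omega/2)^\mu(\Omega/\xi)^{\mu-1}e^\xi K_\sigma(\xi),
$$

which is (3.8). The estimates are locally uniform in complex $\xi\neq0$, so derivatives converge as well.

### A.3 Renormalized currents

Below, $R_\nu$ is evaluated at $\sigma_T$ and $R_{\nu-1}$ at $\sigma_L$.

For even $D$, the first branch of (A.2) does not contribute to $J$ or $J^u$, by the construction of the counterterms. The second branch and the reflection formula give

$$
\mathcal K_T=-\frac{2\pi\ell^{2\nu-2}}{\Gamma(\nu)^2}(\cot\pi\nu+i)R_\nu,\qquad \mathcal K_L=\frac{\pi\ell^{2\nu}}{2\,\Gamma(\nu)^2}(\cot\pi\nu+i)R_{\nu-1}.\tag{A.6}
$$

For odd $D$, let $\nu$ vary in the disc $|\nu-k|\leq\frac14$ around its integer value $k$. Replace the logarithmic term of (2.11) by $X_kz^N(z^{2k-2\nu}-z_0^{2k-2\nu})$, and likewise for $\hat Y$. At fixed $z$, the momenta $P^T$ and $P^u$ are then holomorphic in the disc.

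On its boundary they converge uniformly as $z\to0$. The limiting kernels are (A.6) plus $X_kz_0^{2k-2\nu}$ and $Y_kz_0^{2k-2\nu}$, respectively. By the maximum principle, convergence extends to the whole disc and the poles at $\nu=k$ cancel. This cancellation gives

$$
X_{\log}=-\frac{4\ell^{N-1}}{\Gamma(\nu)^2}R_\nu,\qquad Y_{\log}=\frac{\ell^{N+1}}{\Gamma(\nu)^2}R_{\nu-1},\qquad R_\mu=\prod_{j=0}^{\mu-1}\frac{\Omega^2-(\sigma+\mu-1-2j)^2}4.\tag{A.7}
$$

The finite parts are

$$
\begin{aligned}
\mathcal K_T&=-\frac{2\ell^{N-1}}{\Gamma(\nu)^2}\Big\{R_\nu\big[\Psi_\nu+2\log(\ell z_0)+i\pi\big]+\mathcal P_T\Big\},\\
\mathcal K_L&=\frac{\ell^{N+1}}{2\,\Gamma(\nu)^2}\Big\{R_{\nu-1}\big[\Psi_{\nu-1}+2\log(\ell z_0)+i\pi\big]+\mathcal P_L\Big\},
\end{aligned}\tag{A.8}
$$

where

$$
\Psi_\mu=\partial_\mu\log R_\mu\big|_\sigma=\frac12\sum_{\pm,\pm}\frac{\Gamma'}{\Gamma}\Big(\frac{1+\Omega\pm\mu\pm\sigma}2\Big).
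$$

The terms $\mathcal P_T$ and $\mathcal P_L$ collect the finite parts of $X_k$ and $Y_k$, the derivative of $\Gamma(\nu)^{-2}$, and the dependence of $\sigma^2$ on $\nu$. They are real polynomials in $\Omega^2$ and $\Delta$, of degrees at most $\nu$ and $\nu-1$, with $\ell$-independent coefficients.

Since $X=\partial_u^2Y$ at $\Delta=0$, their highest powers of $\Omega$ are $\kappa(\Omega/2)^{2\nu}$ and $\kappa(\Omega/2)^{2\nu-2}$, with the same constant $\kappa$. This defines the number in (3.11). For $N=1$ it is $\kappa=2\gamma_E$.

Finally, $(\Gamma'/\Gamma)(x+\frac12)-\log x$ has an asymptotic expansion in even powers of $1/x$. Summing over the four signs gives

$$
\Psi_\mu\sim2\log\frac\Omega2+\sum_{j\geq1}\frac{p_j(\sigma^2)}{\Omega^{2j}},
$$

with polynomials $p_j$. The leading term in (A.8) gives (3.12). Keeping the logarithm and all nonnegative powers of $\Omega$ in $\mathcal K_L$ defines $\mathcal O$. The remainder is $O(\ell^{N+1}\Omega^{-2})$, which proves (3.18).
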